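\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\etal}{\emph{et~al.}}
\newcommand{\const}{\boldsymbol{c}}

\title{A Short Proof of the Upper Bounds on Theta-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the upper bounds of Bose, De Carufel, Morin, van Renssen, and Verdonschot on the spanning ratio of $\theta$-graphs with $m \geq 6$ cones of aperture $\theta = 2\pi/m$. For $m = 4k+2$ the ratio is exactly $1 + 2\sin(\theta/2)$. For $m = 4k+4$ it is at most $1 + 2\sin(\theta/2)/(\cos(\theta/2) - \sin(\theta/2))$, and for odd $m$ it is at most $\cos(\theta/4)/(\cos(\theta/2) - \sin(3\theta/4))$. We also recover their bounds for individual pairs of vertices and for $\theta$-routing.

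  The proof compares the desired bound with a single linear function. In polar coordinates both are cosines, so the comparison is just the triangle inequality for angles. The bounds for $4k+3$, $4k+4$, and $4k+5$ cones then follow together, without case analysis, and the tight bound for $4k+2$ cones follows from an induction with one hypothesis and two cases.
\end{abstract}

\section{Introduction}
Let $G$ be a graph on a finite set of points in the plane, in which an edge $uv$ has length equal to the Euclidean distance $|uv|$. We write $\delta(u,w)$ for the length of a shortest path from $u$ to $w$ in $G$. The \emph{spanning ratio} of $G$ is the largest value of $\delta(u,w)/|uw|$, and $G$ is a \emph{$t$-spanner} if this value is at most $t$. Similarly, a routing algorithm is \emph{$t$-competitive} if it always gets from $u$ to $w$ along a path of length at most $t \cdot |uw|$. The book~\cite{NS07} gives general background.

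The $\theta_m$-graph, due to Clarkson~\cite{Cl87} and Keil~\cite{Keil88}, joins every vertex to one neighbor in each of $m$ cones of aperture $\theta = 2\pi/m$. For $m \geq 7$, Ruppert and Seidel~\cite{RS91} proved that \emph{$\theta$-routing}, which always takes the edge in the cone of the destination, is $1/(1 - 2\sin(\theta/2))$-competitive. Bonichon~\etal~\cite{BGHI10} showed that the $\theta_6$-graph is a 2-spanner by relating it to a triangulation studied by Chew~\cite{Chew89}, and Bose, Fagerberg, van Renssen, and Verdonschot~\cite{BFRV12} later proved this by induction.

Bose, De Carufel, Morin, van Renssen, and Verdonschot~\cite{BCMRV} extended that induction to every $m \geq 6$ and obtained the bounds in Table~\ref{tab:Summary}. According to a recent account~\cite{BCHS26}, their bound for $m = 4k+2$ is still the only tight spanning ratio known for undirected $\theta$-graphs. Their proof rests on three geometric lemmas, which use inscribed angles, an ellipse, and the sine law. It continues with one induction for $m = 4k+2$, having a three-part hypothesis, and a second one for the other families, whose last two cases are optimized separately for each family. The later work on constrained~\cite{BR} and ordered~\cite{BMR} $\theta$-graphs relies on the same lemmas, and we know of no simpler proof.

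In this paper, we prove all of these upper bounds from scratch. Let $\Phi(w-u)$ be the bound that we want on $\delta(u,w)$, and let $v$ be the vertex that follows $u$ on the way to $w$. We find a \emph{linear} function $L$ such that, up to symmetry,
\begin{equation}
  \label{eq:Step}
  |uv| + \Phi(w-v) ~\leq~ L(v-u) + L(w-v) ~=~ L(w-u) ~\leq~ \Phi(w-u).
\end{equation}
Both inequalities come from Lemma~\ref{lem:Compare}, whose proof takes three lines. Summing (\ref{eq:Step}) along the path settles three of the four families at once (see Section~\ref{subsec:Generic}). For $m = 4k+2$ and the optimal $\Phi$, the first inequality can fail, but only when the direction of $w-v$ lies in one half of one cone. In that case we continue from the other end of the path (see Section~\ref{subsec:Tight}).

Several ingredients are borrowed. Charging an edge to the decrease of a potential is the method of~\cite{RS91}. The function $\Phi$, in the form given by Lemma~\ref{lem:Value}, and the four-point example showing tightness are from~\cite{BCMRV}. The idea of exchanging source and destination to exploit an empty corner triangle is from~\cite{BFRV12,BCMRV}. What is new is the polar form of $\Phi$ and its comparison with $L$, which replace the three geometric lemmas and all the optimizations, and the use of a single induction hypothesis for $m = 4k+2$. We do not revisit the separate lower bound constructions of~\cite{BCMRV} for the other three families and for routing, or the partial order derived from them.

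\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.9}
  \begin{tabular}{|c||c|c|}
    \hline
    $m$ & Spanning & $\theta$-Routing \\
    \hline\hline
    $4k+2$ & $1 + 2\sin(\theta/2)$ (tight) & $\frac{1}{1 - 2\sin(\theta/2)}$ for $k \geq 2$~\cite{RS91} \\
    \hline
    $4k+4$ & $1 + \frac{2\sin(\theta/2)}{\cos(\theta/2) - \sin(\theta/2)}$ & $1 + \frac{2\sin(\theta/2)}{\cos(\theta/2) - \sin(\theta/2)}$ \\
    \hline
    $4k+3$, $4k+5$ & $\frac{\cos(\theta/4)}{\cos(\theta/2) - \sin(3\theta/4)}$ & $1 + \frac{2\sin(\theta/2)\cos(\theta/4)}{\cos(\theta/2) - \sin(3\theta/4)}$ \\
    \hline
  \end{tabular}
  \caption{The upper bounds of~\cite{BCMRV} and~\cite{RS91} that are reproved here, for integers $k \geq 1$. The last routing bound is quoted from Corollary~14 of~\cite{BCMRV}}
  \label{tab:Summary}
\end{table}

\section{Preliminaries}
Throughout, $m \geq 6$ and $\theta = 2\pi/m$. The \emph{direction} of a nonzero vector is its angle with the upward vertical, measured clockwise. The \emph{cone} $C_i^u$ consists of $u$ and the points $p$ for which the direction of $p-u$ is within $\theta/2$ of $i\theta$. We write $\|\psi\|$ for the distance from $\psi$ to the nearest multiple of $\theta$. Thus a vector of direction $\psi$ makes an angle of $\|\psi\|$ with the bisector of its cone. Rotation by $\theta$ and reflection in a vertical line preserve the system of cones, and we call their compositions \emph{symmetries}.

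In the \emph{$\theta_m$-graph}, every vertex $u$ selects, in each of its cones that contains other vertices, the one whose projection onto the bisector is nearest to $u$. Two vertices are adjacent if either one selects the other. As in~\cite{BCMRV}, we assume general position: a line through two vertices is never parallel to a cone boundary or perpendicular to a bisector.

For $w \in C_i^u$, the line through $w$ perpendicular to the bisector cuts the \emph{canonical triangle} $T_{uw}$ off $C_i^u$. The side containing $w$ is its \emph{base}, and the two endpoints of the base are its \emph{corners}. We use $\alpha \in [0,\theta/2]$ for the angle between $uw$ and the bisector.

To reach $w$, \emph{$\theta$-routing} repeatedly moves from the current vertex $u$ to the vertex that $u$ selects in the cone containing $w$. This vertex lies in $T_{uw}$. The version in~\cite{BCMRV} also takes a direct edge to $w$ whenever there is one, which can only shorten the path.

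\section{Some Geometric Lemmas}
We start with the standard fact that $\theta$-routing makes progress.

\begin{lemma}
  \label{lem:Progress}
  Every vertex $v \neq u$ in $T_{uw}$ satisfies $|vw| < |uw|$. In particular, $\theta$-routing reaches its destination.
\end{lemma}
\begin{proof}
  Let $a$ be a corner of $T_{uw}$. Triangle $uaw$ has an angle less than $\theta \leq \pi/3$ at $u$ and an angle of $(\pi-\theta)/2 \geq \pi/3$ at $a$, so $|aw| < |uw|$. Hence both corners, and with them all of $T_{uw} \setminus \{u\}$, lie in the open disk of radius $|uw|$ around $w$.
\end{proof}

Next, we define $L$ and $\Phi$. They depend on an angle $\tau$, which will be $k\theta$ in Section~\ref{subsec:Tight} and $\pi/2$ in Section~\ref{subsec:Generic}. We set
\[
  \varphi = \frac{\tau + \|\tau\|}{2}, \qquad \text{and require that} \quad \frac{\theta}{2} \leq \varphi < \frac{\pi - \theta}{2}.
\]
For a vector $x$ of direction $\psi$, let
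\[
  L(x) = \frac{\cos(\varphi - \psi)}{\cos(\varphi + \theta/2)} \cdot |x|
  \qquad \text{and} \qquad
  \Phi(x) = \frac{\cos(\varphi - \|\psi\|)}{\cos(\varphi + \theta/2)} \cdot |x|,
\]
with $L(0) = \Phi(0) = 0$. The function $L$ is linear, since it is the inner product with a fixed vector of direction $\varphi$. The function $\Phi$ is invariant under symmetries.

\begin{lemma}
  \label{lem:Compare}
  Let $x$ be a vector of direction $\psi$.
  \begin{enumerate}
    \item[(i)] If $|\psi| \leq \theta/2$, then $|x| \leq L(x) \leq \Phi(x)$.
    \item[(ii)] If $0 \leq \psi \leq \tau$, then $\Phi(x) \leq L(x)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The cosine is even and decreases on $[0,\pi/2]$. In (i), $\|\psi\| = |\psi|$, so $0 \leq \varphi - \|\psi\| \leq \varphi - \psi \leq \varphi + \theta/2$. In (ii), the triangle inequality gives $\|\psi\| \leq \psi$ and $\|\psi\| \leq \|\tau\| + (\tau - \psi) = 2\varphi - \psi$, which together say that $|\varphi - \psi| \leq \varphi - \|\psi\|$.
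\end{proof}

To translate $\Phi$ into the notation of~\cite{BCMRV}, note that $L$ has value $1$ on the unit vector of direction $-\theta/2$, and that on the unit vector of direction $\pi/2$ it has value
\[
  \const = \frac{\sin\varphi}{\cos(\varphi + \theta/2)}.
\]

\begin{lemma}
  \label{lem:Value}
  If $a$ is a corner of $T_{uw}$ farthest from $w$, then
  \[
    \Phi(w-u) = |ua| + \const \cdot |aw| = \left( \frac{\cos\alpha}{\cos(\theta/2)} + \const \cdot \big(\cos\alpha \tan(\theta/2) + \sin\alpha\big) \right) \cdot |uw|.
  \]
  Moreover, $\Phi(w-u)/|uw|$ increases with $\alpha$ and is at most $1 + 2\const\sin(\theta/2)$.
\end{lemma}
\begin{proof}
  By symmetry, let $w-u$ have direction $\alpha$ and let $a$ be the left corner. Then $\Phi(w-u) = L(w-u) = L(a-u) + L(w-a) = |ua| + \const \cdot |aw|$. The second expression follows because $T_{uw}$ has height $|uw|\cos\alpha$. Finally, $\cos(\varphi-\alpha)$ increases for $\alpha \leq \theta/2 \leq \varphi$, and at $\alpha = \theta/2$ we have $|ua| = |uw|$ and $|aw| = 2\sin(\theta/2) \cdot |uw|$.
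\end{proof}

\section{Upper Bounds}
We first determine the spanning ratio for $m = 4k+2$. We then bound the length of the $\theta$-routing path for all $m \geq 7$, and read off the results for the other three families.

\subsection{The Tight Bound on the $\theta_{(4k+2)}$-Graph}
\label{subsec:Tight}
Let $m = 4k+2$ with $k \geq 1$, so that $\pi/2 = k\theta + \theta/2$. We take $\tau = k\theta$. Then $\varphi = k\theta/2 \geq \theta/2$ and $\varphi + \theta/2 = \pi/2 - \varphi$. Hence the requirement on $\varphi$ is met and $\const = 1$.

Since $m$ is even, the cone of $u$ containing $w$ and the cone of $w$ containing $u$ intersect in a parallelogram with diagonal $uw$. The rest of $T_{uw}$ consists of two triangles, one at each corner, which we call \emph{ears} (see Figure~\ref{fig:Ears}). We take the ears to be closed, so both contain $w$ and neither contains $u$. The \emph{exit} of the pair $(u,w)$ is the first vertex on the $\theta$-routing path from $u$ to $w$ that lies in an ear. It exists because the path ends at $w$.

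If $w \in C_0^u$ and $t \neq w$ is a vertex in the parallelogram, then $w \in C_0^t$ and $T_{tw} \subseteq T_{uw}$, so the next vertex is again in $T_{uw}$. Hence all vertices before the exit lie in the parallelogram, and each of them takes its edge in cone $C_0$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.95]
    \begin{scope}
      \fill[black!12] (-1.95,6) -- (1.5,6) -- (-0.225,0.692) -- cycle;
      \fill[black!12] (1.95,6) -- (1.5,6) -- (1.725,5.308) -- cycle;
      \draw (0,0) -- (-1.95,6) -- (1.95,6) -- cycle;
      \draw (-0.225,0.692) -- (1.5,6) -- (1.725,5.308);
      \draw[very thick] (0,0) -- (0.15,0.9) -- (-0.9,5.45);
      \foreach \p in {(0,0),(0.15,0.9),(-0.9,5.45),(1.5,6)} \fill \p circle (2pt);
      \node[below] at (0,0) {$u$};
      \node[right] at (0.3,0.9) {$t$};
      \node[left] at (-0.9,5.45) {$v$};
      \node[above] at (1.5,6) {$w$};
      \node[above] at (-1.95,6) {$a$};
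    \end{scope}
    \begin{scope}[xshift=6.5cm]
      \fill[black!30] (-0.9,5.45) -- (-0.586,4.484) -- (0.743,5.45) -- cycle;
      \draw (0.15,0.9) -- (-1.507,6) -- (1.807,6) -- cycle;
      \draw[dashed] (0.15,0.9) -- (1.5,6);
      \draw[thick] (1.5,6) -- (-1.079,6) -- (-0.586,4.484) -- cycle;
      \foreach \p in {(0.15,0.9),(-0.9,5.45),(1.5,6)} \fill \p circle (2pt);
      \node[below] at (0.15,0.9) {$t$};
      \node[above right] at (-0.9,5.42) {$v$};
      \node[above] at (1.5,6) {$w$};
      \node[above] at (-1.079,6) {$a'$};
    \end{scope}
  \end{tikzpicture}
  \caption{Left: the ears of $T_{uw}$ and the path to the exit $v$, for $m = 10$. Right: in Case~(b), $T_{wv}$ lies inside $T_{tw}$, so its lower ear (dark) contains no vertex but $v$}
  \label{fig:Ears}
\end{figure}

\begin{theorem}
  \label{theo:Tight}
  Any two vertices $u$ and $w$ of the $\theta_{(4k+2)}$-graph satisfy
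  \[
    \delta(u,w) \leq \Phi(w-u) = \left( \frac{1 + \sin(\theta/2)}{\cos(\theta/2)} \cdot \cos\alpha + \sin\alpha \right) \cdot |uw|.
  \]
\end{theorem}
\begin{proof}
  We prove the following statement by induction on the rank of $|uw|$ among all pairwise distances.

  \begin{claim}
    If the exit of $(u,w)$ lies in the ear at corner $a$, then $\delta(u,w) \leq |ua| + |aw|$.
  \end{claim}

  By Lemma~\ref{lem:Value}, $|ua| + |aw| \leq \Phi(w-u)$ for both corners, so the claim for a pair implies the theorem for that pair.

  Apply a symmetry so that $w \in C_0^u$ and $a$ is the left corner, and let $v$ be the exit. Adding Lemma~\ref{lem:Compare}(i) over the edges leading to $v$ gives $\delta(u,v) \leq L(v-u)$. Since $L$ is linear and $L(w-u) = |ua| + |aw|$, it remains to show that
  \[
    \delta(v,w) \leq L(w-v).
  \]
  This is trivial if $v = w$. Otherwise, as $v$ is in the left ear, $w-v$ has a direction $\psi$ between $\theta/2$ and $\pi/2$. By Lemma~\ref{lem:Progress}, induction applies to both $(v,w)$ and $(w,v)$.

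  \medskip
  \textbf{Case (a):} $\psi \leq k\theta$. Induction and Lemma~\ref{lem:Compare}(ii) give $\delta(v,w) \leq \Phi(w-v) \leq L(w-v)$.

  \medskip
  \textbf{Case (b):} $\psi > k\theta$. Then $w \in C_k^v$, a cone whose lower boundary is horizontal. So the upper side of $T_{wv}$ runs horizontally from $w$ to a corner $a'$ on its left, and the base of $T_{wv}$ has direction $k\theta - \pi/2 = -\theta/2$. Therefore $L(w-v) = |va'| + |a'w|$. By induction, it suffices to show that the exit of $(w,v)$ lies in the ear at $a'$.

  Let $t$ be the vertex preceding $v$ on the path from $u$ (see Figure~\ref{fig:Ears}). Since $t$ lies in the downward cone of $w$ and $v$ does not, $T_{wv}$ avoids $t$ and lies in the wedge between the rays $wa'$ and $wt$. Its base passes through $v \in T_{tw}$ and is parallel to the left side of $T_{tw}$, so $T_{wv} \subseteq T_{tw}$. As $t$ selected $v$, no vertex of $T_{wv}$ is lower than $v$. But the other ear of $T_{wv}$ is the part on or below the horizontal line through $v$. Its only vertex is thus $v$, which belongs to both ears. Hence the exit of $(w,v)$ lies in the ear at $a'$.
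\end{proof}

\begin{corollary}
  The $\theta_{(4k+2)}$-graph is a $(1 + 2\sin(\theta/2))$-spanner. This bound is tight, and so is Theorem~\ref{theo:Tight} for every $\alpha \in [0,\theta/2)$.
\end{corollary}
\begin{proof}
  The upper bound is Lemma~\ref{lem:Value} with $\const = 1$. For tightness we use the example of~\cite{BCMRV}. Given $u$ and $w$, let $a$ be a corner of $T_{uw}$ farthest from $w$. Add a generic point $v$ in the interior of $T_{uw}$ and the point $v' = u + w - v$, which is in the interior of $T_{wu}$. Neither of $u$ and $w$ selects the other, so every path between them visits $v$ or $v'$, and has length at least $|uv| + |vw| = |uv'| + |v'w|$. As $v \to a$, this tends to $|ua| + |aw| = \Phi(w-u)$. Letting $\alpha \to \theta/2$ gives the ratio $1 + 2\sin(\theta/2)$.
\end{proof}

\subsection{One Proof for the Remaining Families}
\label{subsec:Generic}
Let $m \geq 7$. We take $\tau = \pi/2$ and write $\sigma = \|\pi/2\| \leq \theta/2$, so that $\varphi = \pi/4 + \sigma/2$. The requirement on $\varphi$ is met because $\theta < \pi/3$. Multiplying the numerator and denominator of $\const$ by $2\cos\varphi$ gives
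\begin{equation}
  \label{eq:Constant}
  \const = \frac{\sin 2\varphi}{\cos(\theta/2) + \cos(2\varphi + \theta/2)} = \frac{\cos\sigma}{\cos(\theta/2) - \sin(\theta/2 + \sigma)}.
\end{equation}

\begin{theorem}
  \label{theo:Routing}
  For $m \geq 7$, the $\theta$-routing path from $u$ to $w$ has length at most
  \[
    \Phi(w-u) = \left( \frac{\cos\alpha}{\cos(\theta/2)} + \const \cdot \big(\cos\alpha \tan(\theta/2) + \sin\alpha\big) \right) \cdot |uw|.
  \]
\end{theorem}
\begin{proof}
  Let $v$ be the vertex following $u$. Apply a symmetry so that $w \in C_0^u$ and $v$ is not to the right of $w$. Since $v \in T_{uw}$, it is not above $w$ either, so $w-v$ is zero or has its direction in $[0,\pi/2]$. Lemma~\ref{lem:Compare}, with (i) applied to $v-u$ and $w-u$ and (ii) applied to $w-v$, gives
  \[
    |uv| + \Phi(w-v) \leq L(v-u) + L(w-v) = L(w-u) \leq \Phi(w-u).
  \]
  The two ends of this chain are invariant under symmetries. So every edge of the path decreases $\Phi$ by at least its length, and the path ends with $\Phi(0) = 0$.
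\end{proof}

\subsection{Bounds on the Individual Families}
Since $\pi/2 = m\theta/4$, the value of $\sigma$ is $0$ for $m = 4k+4$, is $\theta/4$ for odd $m$, and is $\theta/2$ for $m = 4k+2$. By~(\ref{eq:Constant}), the corresponding values of $\const$ are
\[
  \frac{1}{\cos(\theta/2) - \sin(\theta/2)}, \qquad
  \frac{\cos(\theta/4)}{\cos(\theta/2) - \sin(3\theta/4)}, \qquad
  \frac{1}{1 - 2\sin(\theta/2)}.
\]
With the first two values, Theorem~\ref{theo:Routing} yields Theorems~7, 8, 11, and~12 of~\cite{BCMRV}. Combining it with Lemma~\ref{lem:Value} gives the routing column of Table~\ref{tab:Summary} and the spanning bound for $m = 4k+4$.

\begin{corollary}
  For $m \geq 7$, $\theta$-routing is $(1 + 2\const\sin(\theta/2))$-competitive on the $\theta_m$-graph. In particular, the $\theta_{(4k+4)}$-graph is a $\left(1 + \frac{2\sin(\theta/2)}{\cos(\theta/2) - \sin(\theta/2)}\right)$-spanner.
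\end{corollary}

For odd $m$ we gain by routing from the better of the two endpoints, as observed in~\cite{BCMRV}.

\begin{corollary}
  The $\theta_{(4k+3)}$-graph and the $\theta_{(4k+5)}$-graph are $\frac{\cos(\theta/4)}{\cos(\theta/2) - \sin(3\theta/4)}$-spanners.
\end{corollary}
\begin{proof}
  Here $\pi$ is an odd multiple of $\theta/2$, so exchanging $u$ and $w$ replaces $\alpha$ by $\theta/2 - \alpha$. We may therefore assume that $\alpha \leq \theta/4$. Since $\varphi = \pi/4 + \theta/8$, we have $\varphi - \theta/4 = \pi/2 - \varphi$, and Theorem~\ref{theo:Routing} gives
  \[
    \frac{\delta(u,w)}{|uw|} \leq \frac{\cos(\varphi - \theta/4)}{\cos(\varphi + \theta/2)} = \frac{\sin\varphi}{\cos(\varphi + \theta/2)} = \const. \qedhere
  \]
\end{proof}

\section{Conclusion}
We derived the upper bounds of~\cite{BCMRV} and~\cite{RS91} from one comparison between two cosines. The proof also explains why the bounds depend on $m$ modulo 4: the residue enters Theorem~\ref{theo:Routing} only through the angle $\|\pi/2\|$ between the horizontal and the nearest bisector. This angle is largest for $m = 4k+2$. But then the horizontal is a cone boundary, and exchanging the endpoints lets us lower $\tau$ from $\pi/2$ to $k\theta$.

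Our argument does not improve the bounds, and it leaves open the exact spanning ratios for $4k+3$, $4k+4$, and $4k+5$ cones. It would be interesting to know whether $\tau$ can be lowered for these families as well.

\end{document}
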